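\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\smallskip\noindent{\it Proof}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\begin{document}

\title{\bf Global existence and path-by-path uniqueness for the stochastic surface growth equation on a randomly tilted substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Uniqueness of weak solutions and absence of blow-up are open for the one-dimensional surface growth equation, a scalar analogue of the 3D Navier--Stokes equations. We prove that both hold with probability one when the slope of the substrate is a white noise in time of arbitrarily small intensity. This noise is linear, conserves energy and is driven by one Brownian motion. Outside a single null set, every $L^2$ datum has exactly one finite-energy weak solution, which is smooth for positive times and depends on the datum in a locally Lipschitz way. We show that this Lipschitz estimate is false without the noise. Global existence and uniqueness persist under additive or multiplicative space-time white noise and under linear multiplicative noise of any strength.

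\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H50, 35R60, 35K55}

\noindent{\footnotesize{\bf Keywords}: surface growth model, regularization by noise, non-explosion, path-by-path uniqueness, modulated dispersion, space-time white noise}

\section{Introduction}

We study the following equation on $\T=\R/2\pi\Z$, where $\p=\p/\p x$:
\[
d\theta=\big[-\p^4\theta-\kappa\p^2\theta+\p^2(\p\theta)^2\big]dt+\p^3\theta\circ dw+G(\theta)dW,\qquad \theta(0)=\theta_0. \tag{1.1}
\]
Here $\theta$ has mean zero, $w$ is a real continuous path with $w(0)=0$, and $W$ is a cylindrical Wiener process. The constant $\kappa\in\R$ is arbitrary, so by rescaling all periods are included.

For $w\equiv0$ this is the surface growth model for amorphous films [RLH00]. The term containing $w$ comes from the nonlinearity itself. If the film lies on a substrate of slope $b(t)$, its slope is $\p\theta+b$, and
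\[
\p^2(\p\theta+b)^2=\p^2(\p\theta)^2+2b\,\p^3\theta .
\]
Thus $\dot w=2b$. Our main case is $w=\sigma B$, with $B$ a Brownian motion and $\sigma\neq0$. The tilt $b$ is then a white noise in time. Since $\p^3$ is skew-adjoint, it does not change the energy balance.

When $w\equiv0$ the energy controls the $L^2$ norm, while the critical Sobolev space is $H^{1/2}$. The same half derivative is missing for the 3D Navier--Stokes equations, and the two theories are parallel. There are global weak solutions [SW05], local solutions and small global solutions in critical spaces [BR09, BR12], and partial regularity [OR19, BOS20]. For space-time white noise there are Markov selections [BFR09]. Uniqueness of weak solutions and global regularity are open, with or without noise; see [BR15, Le26].

R\"ockner, Zhu and Zhu [RZZ14], following [LR13], constructed local strong solutions for a class of equations which includes this one. Adapting an idea from [GV14], they showed that the It\^o noise $\beta\theta\,dW$ prevents explosion with high probability if $|\beta|$ is large compared with the datum. They also pointed to the surface growth model as an equation whose well-posedness is open and might be restored by noise. Later results for fluid equations either need a strong noise and hold with high probability [FL21, Ag26], or use a nonlinear noise [BMX25]. We know of no large-data result with probability one for the surface growth model.

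In the first part of this paper we give a deterministic condition (w.1) on $w$ under which (1.1) is globally well posed in $L^2$ (Theorem 3.2). It holds almost surely for $w=\sigma B$, {\it for every} $\sigma\ne0$, and for fractional Brownian motion with Hurst index below $6/11$. For $G=0$ we obtain the following, with probability one and for all $\theta_0\in L^2$ at once. There is exactly one weak solution in $L^\infty_{loc}L^2\cap L^2_{loc}H^2$, and
\[
\sup_{t\le T}\|\theta^1(t)-\theta^2(t)\|_{L^2}\le C(R,T,w)\,\|\theta^1_0-\theta^2_0\|_{L^2}\quad\text{if }\|\theta_0^i\|_{L^2}\le R. \tag{1.2}
\]
Competing solutions need not be adapted or satisfy an energy inequality, so this is path-by-path uniqueness in the sense of [Da07]. The same conclusion holds for the additive space-time white noise of [BFR09] (Theorem 5.2). The estimate is an effect of the noise: for $w\equiv0$ it fails even for small smooth data (Proposition 5.5).

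In the second part we prove that unforced solutions are smooth for $t>0$, and we treat multiplicative noise (Theorems 4.1 and 4.3). In particular, once the tilt is present, the equation with noise $\beta\theta\,dW$ has global solutions with probability one for all $\beta$ and all data.

That an irregular dispersion can regularize is known from nonlinear Schr\"odinger equations [DD10, DT11] and from KdV-type equations [CGLLO14, Ro24]. Condition (w.1) is a version of the irregularity of Catellier and Gubinelli [CG16]. Integration by parts in time was used to prove unconditional uniqueness for KdV in [BIT11], and for modulated KdV in [GLLO25]. The last work is the closest to ours in method.

These results do not apply to (1.1). Its nonlinearity loses three derivatives, and averaging along a Brownian path still leaves a loss of more than one. The averaging therefore has to be combined with the dissipation, for solutions which are only known to lie in a supercritical class. We use an exponentially weighted primitive of the oscillating factor, like the resolvent correctors of averaging theory [PSV77]. The key choice is its memory time, which is $M^{-9/2}$ at frequency $M$. This is the nonlinear time scale of an $L^2$-normalized bump of width $1/M$. With this choice the energy class controls every error term.

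We do not settle the case $w\equiv0$, and our constants are not uniform as $\sigma\to0$. We treat only periodic boundary conditions and the fourth-order dissipation of the physical model, not its fractional versions in [RZZ14].

Section 2 contains the notation and the corrector. Global existence and uniqueness are proved in Section 3, and regularity and non-explosion in Section 4. Section 5 gives the applications.

\section{Notations and Preliminaries}

Let $\Z_0=\Z\setminus\{0\}$. For a real distribution $f=\sum_{k\in\Z_0}f_ke^{ikx}$ set
\[
\|f\|_s^2:=\sum_k|k|^{2s}|f_k|^2,\qquad [f]_s:=\sum_k|k|^s|f_k| .
\]
Let $H^s$ be the space with norm $\|\cdot\|_s$. We write $H=H^0$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For $0<s<2$,
\[
\|f\|_s+[f]_{s-1/2}\le C_s\|f\|^{1-s/2}\|f\|_2^{s/2}. \tag{2.1}
\]
For the second term, split the sum at $|k|=(\|f\|_2/\|f\|)^{1/2}$ and use the Cauchy--Schwarz inequality.

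Let $A=\p^4+\kappa\p^2$, with eigenvalues $a_k=k^4-\kappa k^2$. The operator $U(t)=\exp(w(t)\p^3)$ multiplies $f_k$ by $e^{-ik^3w(t)}$ and is an isometry of every $H^s$. Since $k^3-m^3-n^3=3kmn$ for $k=m+n$, the symmetric bilinear operator $N_t(f,g):=U(t)^{-1}\p^2\big(\p U(t)f\cdot\p U(t)g\big)$ is given by
\[
N_t(f,g)_k=\sum_{m+n=k}k^2mn\,e^{3ikmn\,w(t)}f_mg_n .
\]
We always understand (1.1) as the following equation for $u=U^{-1}\theta$:
\[
du=[-Au+N_t(u,u)]dt+U(t)^{-1}G(\theta)dW. \tag{2.2}
\]
For smooth $w$ this is a change of variables. For Brownian $w$ it is the Stratonovich equation; see Section 5.1.

\st{Lemma 2.1} For every continuous $w$,
\[
|N_t(f,g)_k|\le k^2\|f\|_1\|g\|_1,\qquad
\|N_t(f,g)\|_{-2}\le\min\big\{\|f\|_1[g]_1,\ C\|f\|_{5/4}\|g\|_{5/4}\big\}, \tag{2.3}
\]
and $\langle N_t(f,f),f\rangle=0$ for $f\in H^2$. For $s\ge1$, $0\le\gamma<1/2$ and $0<\tau\le T$,
\[
\|e^{-\tau A}N_t(f,g)\|_{s+\gamma}\le C\tau^{-(7+2\gamma)/8}\|f\|_s\|g\|_s. \tag{2.4}
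\]
The constants do not depend on $w$.

\pf The bounds (2.3) follow from the Cauchy--Schwarz inequality, Young's convolution inequality and the embedding $H^{1/4}\subset L^4$. The cancellation is $\int\p^2f\,(\p f)^2dx=0$, applied to $U(t)f$. Since $|k|^{s-1}\le C(|m|^{s-1}+|n|^{s-1})$, we have $|N_t(f,g)_k|\le C|k|^{3-s}\|f\|_s\|g\|_s$. Now (2.4) follows from $\sum_k|k|^{6+2\gamma}e^{-2\tau a_k}\le C\tau^{-(7+2\gamma)/4}$. \eop

\st{Remark 2.2} Let $G=0$. By (2.4) and the contraction principle, (2.2) is locally well posed in $H^1$ for every continuous $w$. The solution depends smoothly on the datum and continues as long as its $H^1$ norm is bounded. It is smooth in $x$ for $t>0$, and up to $t=0$ if the datum is smooth.

\medskip
We impose the following condition on $w$.

\medskip
(w.1) (Irregularity condition) For every $T>0$,
\[
I_T(w):=\sup_{\xi\in\Z_0}\ \sup_{0\le t'<t\le T}\frac{|\xi|^{11/12}}{(t-t')^{1/2}}\Big|\int_{t'}^te^{i\xi w(\tau)}d\tau\Big|<\infty .
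\]

We now define the corrector. Fix $\mu\ge1$. For $k=m+n$ with $k,m,n\in\Z_0$, put
\[
M=\max\{|k|,|m|,|n|\},\qquad\lambda=\mu M^{9/2},\qquad
Y_{m,n}(t)=\int_0^te^{-\lambda(t-\tau)}e^{3ikmn\,w(\tau)}d\tau .
\]
Let $Q_t$ and $L_t$ be the bilinear operators
\[
Q_t(f,g)_k=\sum_{m+n=k}q_{m,n}(t)f_mg_n,\qquad L_t(f,g)_k=\sum_{m+n=k}\lambda\,q_{m,n}(t)f_mg_n,
\]
where $q_{m,n}=k^2mn\,Y_{m,n}$. Each $Y_{m,n}$ is $C^1$ and satisfies $\dot Y_{m,n}=e^{3ikmnw}-\lambda Y_{m,n}$. Hence, at the level of symbols,
\[
N_t=\dot Q_t+L_t,\qquad Q_0=0. \tag{2.5}
\]

\st{Lemma 2.3} Assume (w.1) and write $I=I_T(w)$. For $t\le T$,
\[
|q_{m,n}(t)|\le2I\mu^{-1/2}|k|M^{-2},\qquad \lambda|q_{m,n}(t)|\le2I\mu^{1/2}M^{7/2}, \tag{2.6}
\]
and, with an absolute constant $C$,
\[
\begin{aligned}
\|Q_t(f,g)\|_{1/4}&\le CI\mu^{-1/2}\|f\|\|g\|,\\
\|Q_t(f,g)\|_2&\le CI\mu^{-1/2}\big(\|f\|_2\|g\|+\|f\|\|g\|_2\big).
\end{aligned}\tag{2.7}
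\]

\pf Let $\xi=3kmn$ and $\Phi(t',t)=\int_{t'}^te^{i\xi w(\tau)}d\tau$. Integration by parts gives
\[
Y_{m,n}(t)=e^{-\lambda t}\Phi(0,t)+\lambda\int_0^te^{-\lambda(t-t')}\Phi(t',t)\,dt' .
\]
Therefore
\[
|Y_{m,n}(t)|\le I|\xi|^{-11/12}\lambda^{-1/2}\big((2e)^{-1/2}+\Gamma(3/2)\big)\le2I|\xi|^{-11/12}\lambda^{-1/2}.
\]
Moreover $|k^2mn||\xi|^{-11/12}\le|k||kmn|^{1/12}\le|k|M^{1/4}$. This gives (2.6).

For (2.7) we use Young's convolution inequality. The first bound follows from $|k|^{5/4}M^{-2}\le|m|^{-3/4}$ and $[f]_{-3/4}\le C\|f\|$. The second follows from $|k|^3M^{-2}\le|m|+|n|$ and $[f]_1\le C\|f\|_2$. \eop

Finally, two of the numbers $|k|,|m|,|n|$ are always at least $M/2$. Placing the remaining frequency in $\ell^1$, we get
\[
\begin{aligned}
\sum_{k=m+n}M^{7/2}|f_k||g_m||h_n|\le C\big(&[f]_0\|g\|_{7/4}\|h\|_{7/4}+\|f\|_{7/4}[g]_0\|h\|_{7/4}\\
&+\|f\|_{7/4}\|g\|_{7/4}[h]_0\big).
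\end{aligned}\tag{2.8}
\]

\section{Global existence and uniqueness}

This section is deterministic. We write $u=y+z$, where $z\in C([0,T];H^{5/4})$ is given. Later $z$ will be a stochastic convolution. The equation for $y$ is
\[
\dot y=-Ay+N_t(y+z,y+z),\qquad y(0)=y_0\in H. \tag{3.1}
\]
The normalization $w(0)=0$ is not used here.

\st{Definition 3.1} A weak solution of (3.1) is a function
\[
y\in L^\infty(0,T;H)\cap L^2(0,T;H^2)
\]
whose Fourier coefficients are absolutely continuous on $[0,T]$ and satisfy (3.1).

\medskip
By Fatou's lemma, $\|y(t)\|\le\|y\|_{L^\infty(0,T;H)}$ for every $t$.

\st{Theorem 3.2} Assume (w.1).

(i) For every $y_0\in H$ and $z\in C([0,T];H^{5/4})$ there is exactly one weak solution of (3.1). It belongs to $C([0,T];H)$. If $\|y_0\|+\sup_t\|z(t)\|_{5/4}\le R$, then
\[
\sup_{t\le T}\|y(t)\|^2+\int_0^T\|y\|_2^2\,dt\le C(R,T,\kappa). \tag{3.2}
\]

(ii) Let $y^1,y^2$ be the solutions for two pairs $(y_0^i,z^i)$ bounded by $R$ in this sense, and let $I_T(w)\le R$. Then, for $t\le T$,
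\[
\begin{aligned}
\sup_{[0,t]}\|y^1-y^2\|^2&+\int_0^t\|y^1-y^2\|_2^2\,d\tau\\
&\le C(R,T,\kappa)\Big(\|y_0^1-y_0^2\|^2+\sup_{[0,t]}\|z^1-z^2\|_{5/4}^2\Big).
\end{aligned}\tag{3.3}
\]

\pf [Step 1] (Existence) Let $P_J$ be the projection onto the modes $|k|\le J$. Let $y=y^{(J)}$ solve
\[
\dot y=-Ay+P_JN_t(y+z,y+z),\qquad y(0)=P_Jy_0 .
\]
By Lemma 2.1, (2.1) and Young's inequality,
\[
\begin{aligned}
\frac12\frac d{dt}\|y\|^2+\|y\|_2^2&\le|\kappa|\|y\|\|y\|_2+2\|z\|_1[y]_1\|y\|_2+C\|z\|_{5/4}^2\|y\|_2\\
&\le\frac12\|y\|_2^2+C(1+\|z\|_1^8)\|y\|^2+C\|z\|_{5/4}^4 .
\end{aligned}
\]
So (3.2) holds uniformly in $J$. By the first bound in (2.3), each $\dot y^{(J)}_k$ is bounded in $L^2(0,T)$. Along a subsequence, every Fourier coefficient therefore converges uniformly on $[0,T]$. By (3.2) this subsequence converges in $L^2(0,T;H^1)$. Using (2.3) again, we see that the limit is a weak solution satisfying (3.2).

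\medskip
[Step 2] (The corrected difference) Let $y^1,y^2$ be arbitrary weak solutions with forcings $z^1,z^2$. Choose $R_1$ which bounds $I_T(w)$ and all the norms $\|y^i(t)\|$, $\|z^i(t)\|_{5/4}$. Until the end of Step 4, constants depend only on $R_1$ and $\kappa$. Put
\[
u^i=y^i+z^i,\qquad S=y^1+y^2,\qquad\delta=y^1-y^2,\qquad e=z^1-z^2 .
\]
We drop the time index from $N$, $Q$ and $L$. Then $\dot S=-AS+F^S$ and $\dot\delta=-A\delta+F^\delta$, where
\[
\begin{aligned}
F^S&=N(u^1,u^1)+N(u^2,u^2),\\
F^\delta&=N(u^1+u^2,\delta+e)=N(S,\delta)+N(z^1+z^2,\delta)+N(u^1+u^2,e).
\end{aligned}
\]
By (2.7) we can fix $\mu=\mu(R_1)$ so that $\|Q(S,\delta)\|\le\frac12\|\delta\|$ on $[0,T]$. Define
\[
v:=\delta-Q(S,\delta).
\]
Then $v(0)=\delta(0)$ and $\frac12\|\delta\|\le\|v\|\le\frac32\|\delta\|$. By (2.5), the term $N(S,\delta)$ cancels up to $L(S,\delta)$. Mode by mode,
\[
\dot v=-A\delta+E^1+E^2+E^3+E^4+E^5, \tag{3.4}
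\]
where
\[
\begin{gathered}
E^1=L(S,\delta)+Q(AS,\delta)+Q(S,A\delta),\qquad E^2=N(z^1+z^2,\delta),\\
E^3=N(u^1+u^2,e),\qquad E^4=-Q(F^S,\delta),\qquad E^5=-Q(S,F^\delta).
\end{gathered}
\]
The series defining $Q(S,\delta)_k$ may be differentiated term by term. Indeed, its terms are absolutely continuous. By (2.3) and (2.6), the sum of the absolute values of their derivatives is at most $C_k(1+\|y^1\|_2+\|y^2\|_2)^2$, which is integrable.

\medskip
[Step 3] (Estimates of the error terms) Set
\[
p=1+\|y^1\|_2+\|y^2\|_2,\qquad X=\|\delta\|+\|e\|_{5/4},\qquad D=\|\delta\|_2+pX .
\]
The function $X$ is bounded, $p$ and $D$ are in $L^2(0,T)$, and $X\le pX\le D$. By (2.7), $\|v\|_2\le CD$. Hence (2.1) gives, for $0<s<2$,
\[
\begin{aligned}
\|f\|_s+[f]_{s-1/2}&\le CX^{1-s/2}D^{s/2}\qquad(f=\delta\text{ or }f=v),\\
\|S\|_s+[S]_{s-1/2}&\le Cp^{s/2}.
\end{aligned}\tag{3.5}
\]
Also $\|u^i\|_s\le Cp^{s/2}$ for $0\le s\le5/4$. We estimate $\Sigma_j:=\sum_k|v_k||E_k^j|$ for $j=1,\dots,5$.

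By (2.6), the three bilinear expressions in $E^1$ have symbols bounded by $CM^{7/2}$. So (2.8) and (3.5) yield
\[
\begin{aligned}
\Sigma_1&\le C[S]_0\|v\|_{7/4}\|\delta\|_{7/4}+C\|S\|_{7/4}\big([v]_0\|\delta\|_{7/4}+\|v\|_{7/4}[\delta]_0\big)\\
&\le C(pX)^{1/4}D^{7/4}+C(pX)^{7/8}D^{9/8}.
\end{aligned}
\]
By (2.3),
\[
\begin{aligned}
\Sigma_2&\le C\|v\|_2[\delta]_1\le CX^{1/4}D^{7/4},\\
\Sigma_3&\le C\|v\|_2\|u^1+u^2\|_{5/4}\|e\|_{5/4}\le C\,pX\,D .
\end{aligned}
\]
For the last two terms, (2.3) gives
\[
|F^S_m|\le Cm^2p,\qquad|F_n^\delta|\le n^2\|u^1+u^2\|_1\|\delta+e\|_1\le Cn^2(pXD)^{1/2}.
\]
By (2.6) we have $(m^2+n^2)|q_{m,n}|\le C|k|$. Therefore
\[
\begin{aligned}
\Sigma_4&\le Cp\,[v]_1[\delta]_0\le C\,pX\,D,\\
\Sigma_5&\le C(pXD)^{1/2}[v]_1[S]_0\le C(pX)^{3/4}D^{5/4}.
\end{aligned}
\]
Since $pX\le D$, each $\Sigma_j$ is at most $C(pX)^{1/4}D^{7/4}$.

For the linear term we write
\[
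-\langle v,A\delta\rangle=-\|\delta\|_2^2+\kappa\|\delta\|_1^2+\langle Q(S,\delta),A\delta\rangle .
\]
Here $\|\delta\|_1^2\le XD$. The last term is a trilinear form in $(\delta,S,\delta)$ with symbol bounded by $CM^3$. It thus obeys the same bound as $\Sigma_1$.

\medskip
[Step 4] (The differential inequality) Step 3 and the bound $\sum_k|v_k||a_k\delta_k|\le CD^2$ show that
\[
\sum_k\int_0^T|v_k||\dot v_k|\,dt\le C\int_0^TD^2dt<\infty. \tag{3.6}
\]
We may therefore sum over $k$ the identities
\[
|v_k(t)|^2=|v_k(0)|^2+2\,\mathrm{Re}\int_0^t\overline{v_k}\,\dot v_k\,d\tau .
\]
It follows that $\|v\|^2$ is absolutely continuous. No energy inequality for $y^1$ or $y^2$ is needed for this. For almost every $t$,
\[
\frac12\frac d{dt}\|v\|^2+\|\delta\|_2^2\le C(pX)^{1/4}D^{7/4}\le\frac12\|\delta\|_2^2+Cp^2\big(\|v\|^2+\|e\|_{5/4}^2\big).
\]
Gronwall's lemma gives
\[
\sup_{[0,t]}\|\delta\|^2+\int_0^t\|\delta\|_2^2\,d\tau\le C\exp\Big(C\int_0^Tp^2d\tau\Big)\Big(\|\delta(0)\|^2+\sup_{[0,t]}\|e\|^2_{5/4}\Big).
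\]
This proves uniqueness. Every weak solution is then the one from Step 1 and satisfies (3.2). Consequently $R_1$ and $\int_0^Tp^2$ are bounded in terms of $R,T,\kappa$, and (3.3) follows.

\medskip
[Step 5] (Continuity) Take $y^1=y$ and $y^2=z^2=0$, so that $v=y-Q(y,y)$. By (3.6), $\sup_t\|(1-P_J)v(t)\|\to0$ as $J\to\infty$. By (2.7), the same is true of $Q(y,y)$. Hence the continuous functions $P_Jy$ converge to $y$ in $H$, uniformly on $[0,T]$. \eop

\st{Remark 3.3} By uniqueness, the whole Galerkin sequence converges. Thus $y(t)$ is a Borel function of $y_0$ and of the restrictions of $w$ and $z$ to $[0,t]$.

\section{Non-explosion of solutions driven by multiplicative noise}

Regularity follows by applying (3.3) to a solution and its translates.

\st{Theorem 4.1} Assume (w.1) and let $y$ be the weak solution of (3.1).

(i) Let $0<s\le1$, $y_0\in H^s$ and $z\in C([0,T];H^{5/4+s})$. Then
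\[
y\in L^\infty(0,T;H^{s'})\cap L^2(0,T;H^{2+s'})\quad\text{for all }s'<s .
\]
If $s=1$, then also $y\in L^\infty(0,T;H^1)$.

(ii) Let $s\ge1$, $y_0\in H^s$ and $z\in C([0,T];H^{\max\{s,9/4\}})$. Then $y\in C([0,T];H^s)$. Its norm is bounded in terms of these norms of $y_0$ and $z$, and of $s,T,\kappa,I_T(w)$.

(iii) If only $y_0\in H$, then (i) and (ii) hold with $[0,T]$ replaced by $[\varepsilon,T]$ in the conclusions, for every $\varepsilon>0$.

\pf (i) Write $f^h=f(\cdot+h)$. The operators $A$ and $N_t$ commute with translations, so $y^h$ solves (3.1) with data $(y_0^h,z^h)$. Since $\|f^h-f\|_\rho\le2|h|^s\|f\|_{\rho+s}$, (3.3) gives
\[
\sup_{[0,T]}\|y^h-y\|^2+\int_0^T\|y^h-y\|_2^2\,dt\le C|h|^{2s}.
\]
For $h=2^{-j}$ and $2^j\le|k|<2^{j+1}$ we have $|e^{ikh}-1|\ge1/2$. Summing over $j$ proves the first claim. If $s=1$, divide by $h^2$, let $h\to0$ and use Fatou's lemma.

(ii) By (i), $u=y+z$ is bounded in $H^1$. We have
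\[
y(t)=e^{-tA}y_0+\int_0^te^{-(t-\tau)A}N_\tau(u,u)\,d\tau. \tag{4.1}
\]
If $u$ is bounded in $H^\rho$ with $\rho\ge1$, then by (2.4) the integral is continuous in $H^{\rho+1/4}$. Finitely many iterations give the claim.

(iii) Restart the equation at a time $t_0<\varepsilon/2$ for which $y(t_0)\in H^2$, and apply (i). For (ii), iterate (4.1) from finitely many increasing starting times in $(t_0,\varepsilon)$, and use that $e^{-tA}$ is smoothing. \eop

Now fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ and a cylindrical Wiener process $W$ on a separable Hilbert space $K$. We assume that $w$ is $\mathcal F_0$-measurable and satisfies (w.1) almost surely. A path $w$ which is independent of $W$ can be included in $\mathcal F_0$. Write $L_2(K,H^s)$ for the Hilbert--Schmidt operators. We use the following conditions.

\medskip
(G.1) For some $r\in[0,3/4)$, the map $G:H\to L_2(K,H^{-r})$ is Lipschitz.

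(G.2) Either this map is bounded, or $r=0$.

(G.3) For every $s\ge0$, $G$ maps bounded subsets of $H^s$ to bounded subsets of $L_2(K,H^s)$.

\medskip
We recall a standard consequence of the factorization method [DZ92, Chapters 5 and 7]. Let $s_1\le s_2$ and $1/q<1/2-(s_2-s_1)/4$, and let $\Psi$ be predictable with values in $L_2(K,H^{s_1})$. Then, for every stopping time $\tau\le T$,
\[
E\sup_{t\le\tau}\Big\|\int_0^te^{-(t-t')A}\Psi(t')dW(t')\Big\|_{s_2}^q\le C\,E\int_0^\tau\|\Psi\|^q_{L_2(K,H^{s_1})}dt. \tag{4.2}
\]
The convolution has a continuous version in $H^{s_2}$ whenever $\int_0^T\|\Psi\|^q_{L_2(K,H^{s_1})}dt<\infty$ almost surely. We fix $q>16$ so large that (4.2) applies with $(s_1,s_2)=(-r,5/4)$. It then also applies whenever $s_2=s_1+7/4$.

For a predictable $H$-valued process $\theta$ with locally bounded paths, define
\[
\mathcal Z(\theta)(t):=\int_0^te^{-(t-t')A}U(t')^{-1}G(\theta(t'))\,dW(t').
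\]
Under (G.1) this process is continuous in $H^{5/4}$.

\st{Definition 4.2} Such a process $\theta$ is a global solution of (1.1) if, almost surely and for every $T$, the function $y=U^{-1}\theta-\mathcal Z(\theta)$ is a weak solution of (3.1) with $y_0=\theta_0$ and $z=\mathcal Z(\theta)$.

\st{Theorem 4.3} Assume (G.1) and (G.2). Let $\theta_0$ be $H$-valued and $\mathcal F_0$-measurable.

(i) Equation (1.1) has a pathwise unique global solution. Almost surely, $\theta\in C([0,\infty);H)$.

(ii) If (G.3) holds as well and $\theta_0$ is smooth, then almost surely $\theta\in C([0,\infty);H^s)$ for all $s$.

\pf Fix $T$. After conditioning on the $\mathcal F_0$-measurable events $\{\|\theta_0\|+I_T(w)\le R\}$, we may assume that this bound holds almost surely. Put $\Gamma(z)=U(y+z)$, where $y$ solves (3.1) with $y_0=\theta_0$. By Remark 3.3, $\Gamma(z)$ is adapted if $z$ is. By Theorem 3.2, $\theta$ is a solution if and only if $\theta=\Gamma(z)$ and $z=\mathcal Z(\theta)$.

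\medskip
[Step 1] (Local solutions and uniqueness) Let $\pi_n$ be the radial retraction of $H^{5/4}$ onto its ball of radius $n$. Consider the map $\mathcal K_n(z)=\mathcal Z(\Gamma(\pi_nz))$. By (3.2) and (4.2), it acts on the Banach space of adapted continuous processes with $E\sup_{[0,T]}\|z\|^q_{5/4}<\infty$. By (3.3), (G.1) and (4.2),
\[
E\sup_{[0,t]}\|\mathcal K_n(z^1)-\mathcal K_n(z^2)\|_{5/4}^q\le C_n\int_0^tE\sup_{[0,t']}\|z^1-z^2\|^q_{5/4}\,dt'. \tag{4.3}
\]
Some power of $\mathcal K_n$ is therefore a contraction. Let $z^n$ be its fixed point, and set
\[
\tau_n=\inf\{t:\|z^n(t)\|_{5/4}\ge n\}\wedge T .
\]
Then $\theta^n=\Gamma(\pi_nz^n)$ is a solution on $[0,\tau_n]$.

The stopped version of (4.3) and Gronwall's lemma show that two solutions agree until one of their stochastic convolutions reaches norm $n$. This proves pathwise uniqueness. It also shows that the $\tau_n$ increase and that the $\theta^n$ are restrictions of one process $\theta$.

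\medskip
[Step 2] (Non-explosion) By (4.2),
\[
n^qP(\tau_n<T)\le C\,E\int_0^{\tau_n}\|G(\theta)\|^q_{L_2(K,H^{-r})}dt .
\]
It suffices to bound the right-hand side uniformly in $n$. This is immediate if $G$ is bounded.

Suppose that $r=0$. Then $z^n\in C([0,T];H^{7/4})$ by (4.2), and $z^n\in L^2(0,T;H^2)$ by It\^o's isometry. Theorem 4.1 (i) and (iii), with $s=1/2$, show that $y$ belongs to
\[
L^\infty(\varepsilon,\tau_n;H^{1/4})\cap L^2(\varepsilon,\tau_n;H^{9/4})\subset L^4(\varepsilon,\tau_n;H^{5/4}).
\]
Hence $u=y+z^n$ lies in $L^2(0,\tau_n;H^2)$, and $N_t(u,u)\in L^2(\varepsilon,\tau_n;H^{-2})$ by (2.3). We can thus apply It\^o's formula to $\|u\|^2$ on $[\varepsilon,\tau_n]$. We use $\langle N_t(u,u),u\rangle=0$ and let $\varepsilon\to0$, which is allowed because $u$ is continuous in $H$. On $[0,\tau_n]$ this gives
\[
d\|u\|^2+2\|u\|_2^2\,dt=\big(2\kappa\|u\|_1^2+\|G(\theta)\|^2_{L_2(K,H)}\big)dt+2\langle\theta,G(\theta)dW\rangle .
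\]
Now $\|u\|=\|\theta\|$, $\|u\|_1^2\le\|u\|\|u\|_2$, and $G$ has linear growth. It\^o's formula for $(1+\|u\|^2)^{q/2}$ and Gronwall's lemma yield $\sup_n\sup_{t\le T}E\|\theta(t\wedge\tau_n)\|^q<\infty$. This proves (i).

\medskip
[Step 3] (Smoothness) If $\theta$ is almost surely bounded in $H^s$ on $[0,T]$, then (G.3) and (4.2) give $z=\mathcal Z(\theta)\in C([0,T];H^{s+7/4})$. We start from $s=0$ and alternate this with Theorem 4.1 (i). Successively, $z$ takes values in $H^{7/4}$, $\theta$ is bounded in $H^{1/4}$, $z$ takes values in $H^2$, $\theta$ is bounded in $H^{1/2}$, and $z$ takes values in $H^{9/4}$. From then on Theorem 4.1 (ii) applies, and each step gains $7/4$ derivatives. \eop

\section{Application to some examples}

\subsection{Brownian and fractional Brownian tilts}

We use the following result of Catellier and Gubinelli [CG16, Theorem 1.4]. Let $B^{\mathcal H}$ be a fractional Brownian motion with Hurst index $\mathcal H\in(0,1)$, and let $\rho<1/(2\mathcal H)$. There is $\gamma>1/2$ such that, almost surely and for every $T$,
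\[
\sup_{\xi\in\R}\ \sup_{0\le t'<t\le T}\frac{(1+|\xi|)^\rho}{(t-t')^\gamma}\Big|\int_{t'}^te^{i\xi B^{\mathcal H}(\tau)}d\tau\Big|<\infty .
\]
Taking $\rho=11/12$, we see that (w.1) holds almost surely for
\[
w=\sigma B^{\mathcal H},\qquad\sigma\ne0,\qquad0<\mathcal H<6/11. \tag{5.1}
\]

For $\mathcal H=1/2$, suppose that $(B,W)$ is a Wiener process for a given filtration, and let $\theta$ be adapted. It\^o's product rule for $\theta_k=e^{-ik^3\sigma B}u_k$ shows that (2.2) is equivalent, mode by mode, to (1.1) with the Stratonovich term $\sigma\p^3\theta\circ dB$. The process $W$ remains a Wiener process when the path of $B$ is added to the filtration at time zero. Our uniqueness statements therefore cover these solutions.

Theorems 3.2 and 4.1 with $z=0$ give the following.

\st{Theorem 5.1} Let $w$ be as in (5.1) and let $G=0$. There is an event of probability one on which the following holds for all $\theta_0\in H$. Equation (1.1) has exactly one weak solution in $L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);H^2)$. It belongs to $C([0,\infty);H)$ and to $C((0,\infty);H^s)$ for every $s$, and (1.2) holds.

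\subsection{Space-time white noise}

Let $K=L^2(\T)$, and let $\Pi$ be the projection onto mean-zero functions. For a bounded Lipschitz function $g:\R\to\R$, set $G(\theta)\varphi=\Pi(g(\theta)\varphi)$. For $r\in(1/2,3/4)$, the operator $\varphi\mapsto\Pi(f\varphi)$ from $K$ to $H^{-r}$ has squared Hilbert--Schmidt norm $\|f\|^2_{L^2}\sum_k|k|^{-2r}$. So (G.1) and (G.2) hold.

If $g$ is constant, then $z=\mathcal Z(\theta)$ does not depend on $\theta$, and Theorem 3.2 applies path by path. Together with Theorem 4.3 this gives the next result.

\st{Theorem 5.2} Let $w$ be as in (5.1) and independent of $W$.

(i) For every bounded Lipschitz $g$ and every $\theta_0\in H$, equation (1.1) has a pathwise unique global solution in $C([0,\infty);H)$.

(ii) If $g$ is constant, then the following holds on one event of probability one. For every $\theta_0\in H$ there is exactly one weak solution with
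\[
U^{-1}\theta-z\in L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);H^2).
\]
Estimate (1.2) holds, with a constant which also depends on $z$.

\medskip
The class in (ii) corresponds to condition [E2] for the energy martingale solutions of [BFR09]. Their energy inequality [E3] is not required.

\subsection{Linear multiplicative noise}

Let $K=\R$ and $G(\theta)=\beta\theta$. Then (G.1)--(G.3) hold with $r=0$, and Theorem 4.3 applies. The following should be compared with [RZZ14, Theorem 5.10].

\st{Theorem 5.3} Let $w$ be as in (5.1) and independent of $W$. For every $\beta\in\R$ and every $\theta_0\in H$, equation (1.1) has a pathwise unique solution which is global with probability one. If $\theta_0$ is smooth, the solution is smooth in $x$ for all times.

\subsection{Smooth tilts}

For smooth $w$ and $G=0$, equation (1.1) is the classical surface growth equation on a substrate of slope $\dot w/2$. Let $C_0[0,T]$ be the space of continuous paths starting from $0$, with the uniform norm.

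\st{Theorem 5.4} Let $G=0$ and $R,T>0$. There is an open dense set $\mathcal O\subset C_0[0,T]$ with the following property. For $w\in\mathcal O$ and $\|\theta_0\|_{5/4}\le R$, the local solution of Remark 2.2 exists on $[0,T]$ and is smooth in $x$ for $t>0$. In particular, $\mathcal O$ contains smooth paths of arbitrarily small uniform norm.

\pf Wiener measure has full support, so the paths with $I_T(w)<\infty$ are dense. It suffices to prove the property in a neighbourhood of each such $w$. By Theorem 4.1 (ii), the corresponding solutions $u$ are bounded in $C([0,T];H^{5/4})$, uniformly over the ball of data.

Let $\tilde w$ be another path, with operator $\tilde N_t$, and put $\varepsilon=\sup|w-\tilde w|$. Since $|e^{i\xi w}-e^{i\xi\tilde w}|\le2(|\xi|\varepsilon)^{1/4}$,
\[
|(N_t-\tilde N_t)(u,u)_k|\le C\varepsilon^{1/4}|k|^{9/4}\|u\|_{5/4}^2 .
\]
As in (2.4), this gives $\|e^{-\tau A}(N_t-\tilde N_t)(u,u)\|_1\le C\varepsilon^{1/4}\tau^{-15/16}$. Let $\tilde u$ be the local solution for $\tilde w$ with the same datum. As long as $\|u-\tilde u\|_1\le1$,
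\[
\|u(t)-\tilde u(t)\|_1\le C\varepsilon^{1/4}+C\int_0^t(t-\tau)^{-7/8}\|u(\tau)-\tilde u(\tau)\|_1\,d\tau .
\]
The singular Gronwall inequality yields $\|u-\tilde u\|_1\le C\varepsilon^{1/4}$. For small $\varepsilon$, the solution $\tilde u$ therefore exists on $[0,T]$. \eop

The proof also shows that the solutions of Theorem 5.1 with data in $H^{5/4}$ are limits in $C([0,T];H^1)$ of classical solutions on smoothly tilted substrates.

\subsection{The equation without tilt}

We finish by showing that (1.2) fails for the deterministic equation.

\st{Proposition 5.5} Let $w\equiv0$ and $G=0$. For every $\varepsilon>0$ there are $t_0\in(0,\varepsilon)$ and smooth solutions $\theta^1,\theta^2$ on $[0,t_0]$ such that $\|\theta^i(0)\|<\varepsilon$ and
\[
\|\theta^1(t_0)-\theta^2(t_0)\|>\varepsilon^{-1}\|\theta^1(0)-\theta^2(0)\| .
\]

\pf [Step 1] (Growth near a parabola) On $\R$, with $\kappa=0$, the linearization at the profile $-x^2/4$ is
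\[
\p_t\bar\eta=-\p^4\bar\eta-\p^2(x\,\p\bar\eta).
\]
The function $g=\xi\,\widehat{\bar\eta}$ satisfies $\p_tg+\xi^3\p_\xi g=-\xi^4g$. Along the characteristics $\xi^{-2}=\xi_0^{-2}-2t$ we have $g=g(\xi_0,0)e^{-(\xi^2-\xi_0^2)/2}$ and $d\xi=(\xi/\xi_0)^3d\xi_0$. Hence
\[
\int|\widehat{\bar\eta}(\xi,t)|^2d\xi=\int|\widehat{\bar\eta}(\xi_0,0)|^2\,\frac\xi{\xi_0}\,e^{-(\xi^2-\xi_0^2)}d\xi_0 .
\]
Fix $t_*\ge1$. Choose $\widehat{\bar\eta}(\cdot,0)$ smooth, real, even, nonzero and supported in $\{2t_*+\frac14<\xi_0^{-2}<2t_*+1\}$. Then $1<|\xi|<2$ at time $t_*$, so
\[
\|\bar\eta(t_*)\|_{L^2(\R)}\ge e^{-2}(2t_*)^{1/4}\|\bar\eta(0)\|_{L^2(\R)}. \tag{5.2}
\]
Moreover $\bar\eta=\p\psi$, where $\psi$ is a Schwartz function uniformly on $[0,t_*]$.

\medskip
[Step 2] (The background solution) Let $R$ be large and $\ell=R^6$. We work on $\R/2\pi\ell\Z$ and write $|\cdot|$ for the $L^2$ norm with respect to Lebesgue measure. Constants below do not depend on $R$. The function $\theta(x,t)=h(\ell x,\ell^4t)$ solves (1.1) if
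\[
\p_th=-\p^4h-\kappa\ell^{-2}\p^2h+\p^2(\p h)^2 .
\]
Take $h(0)=R^2\phi(x/R)$, where $\phi\in C_c^\infty(-2,2)$ has integral zero and equals $-x^2/4$ on $[-1,1]$. Then $\|\theta(0)\|^2=CR^{-1}$.

Put $V=\p h(0)$. Then $V=-x/2$ on $[-R,R]$, and $|V'|\le C$ pointwise. The function $\omega=\p h-V$ has mean zero, vanishes at $t=0$ and solves
\[
\p_t\omega=-\p^4\omega-\kappa\ell^{-2}\p^2\omega+\p^3(2V\omega+\omega^2)+F,
\]
where $F=(V^2)'''-V''''-\kappa\ell^{-2}V''$ satisfies $|F|\le CR^{-1/2}$. Integration by parts gives
\[
\int\omega\,\p^3(2V\omega+\omega^2)=\int\big(2V'\omega\,\p^2\omega-V'(\p\omega)^2+2\omega\,\p\omega\,\p^2\omega\big).
\]
We use $|\p f|^2\le|f||\p^2f|$ and, for mean-zero $f$, $\sup f^2\le2|f||\p f|$. With Young's inequality they give
\[
\frac d{dt}|\omega|^2\le C|\omega|^2+C|\omega|^{10}+|F|^2 .
\]
By Remark 2.2, for large $R$ the solution $h$ is smooth on $[0,t_*]$, and $|\omega|\le C(t_*)R^{-1/2}\le1$ there.

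\medskip
[Step 3] (Comparison of the linearized flows) The linearization at $h$ is $\p_t\eta=\mathcal L\eta$, where
\[
\mathcal L\eta=-\p^4\eta-\kappa\ell^{-2}\p^2\eta+2\p^2\big((V+\omega)\p\eta\big).
\]
Since $2\int V\p f\,\p^2f=-\int V'(\p f)^2$ and $|\omega|\le1$, the same two inequalities give
\[
\int f\mathcal Lf\le-\tfrac12|\p^2f|^2+C|f|^2. \tag{5.3}
\]
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set $\eta_R=\p(\chi(x/R)\psi)$. Because $\psi$ is a Schwartz function,
\[
\p_t\eta_R-\mathcal L\eta_R=f_R-2\p^2(\omega\,\p\eta_R),
\]
where $\sup_{[0,t_*]}(|f_R|+|\omega\,\p\eta_R|)\to0$ as $R\to\infty$. Let $\eta$ solve $\p_t\eta=\mathcal L\eta$ with $\eta(0)=\eta_R(0)$. By (5.3) and Gronwall's lemma, $|\eta(t_*)-\eta_R(t_*)|\to0$. So (5.2) implies
\[
\liminf_{R\to\infty}\frac{|\eta(t_*)|}{|\eta(0)|}\ge e^{-2}(2t_*)^{1/4}.
\]
Choose $t_*$ so that the right-hand side exceeds $2/\varepsilon$, and then choose $R$ large. By Remark 2.2, the solutions with data $h(0)$ and $h(0)+\nu\eta(0)$ are smooth on $[0,t_*]$ for small $\nu$. Their difference quotient tends to $\eta$ as $\nu\to0$. Scaling back, with $t_0=\ell^{-4}t_*$, proves the claim. \eop

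\end{document}
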